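\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{situation}{Situation}
\renewcommand{\thesituation}{\Alph{situation}}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
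\newcommand{\sG}{\mathsf{G}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\Zhat}{\widehat{\mathsf{Z}}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\Tvir}{\T^{\vir}}
\newcommand{\chiy}{\chi^{\vir}_{-y}}
\newcommand{\torus}{{\widetilde{T}}}
\newcommand{\Mhat}{\widehat{M}}
\newcommand{\Xhat}{{\widehat{X}}}
\newcommand{\shom}{\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Eu}{e}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[A Short Proof of the Blowup Formula for Virtual $\chi_y$-Genera]
{A Short Proof of the Blowup Formula for Virtual $\chi_y$-Genera of Moduli Spaces of Sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
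We give a short proof of the Kuhn--Leigh--Tanaka blowup formula for virtual $\chi_y$-genera. One argument covers both stable sheaves on a polarised surface and framed sheaves on $\PP^2$.

The moduli space of pairs of sheaves differing at one point is a zero locus in a Grassmann bundle in two ways. Comparing the two gives a first order difference equation, and the blowup formula is the limit of the coefficients of its solution. No master spaces or fixed point computations are needed.
\end{abstract}

\maketitle

\section{Introduction}

When a surface is blown up at a point, the generating series of many invariants of its moduli spaces of sheaves are multiplied by a universal factor. For topological invariants this goes back to Yoshioka \cite{Yo}, Li--Qin \cite{LQ} and G\"ottsche \cite{Go}, and it was one of Vafa and Witten's tests of $S$-duality \cite{VW}. On a general surface the moduli spaces are obstructed, and Vafa--Witten theory calls for virtual invariants instead \cite{TT}.

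Kuhn, Leigh and Tanaka \cite{KLT} proved the blowup formula for virtual $\chi_y$-genera, together with an equivariant version for framed sheaves which has since been applied in \cite{AKL}. Their proof starts from the master space wall-crossing formulas of \cite{NY3,KT}. A recursive algorithm turns these into a blowup formula with unknown universal coefficients. The coefficients are then found from the torus fixed points of the framed moduli spaces, by means of a divisibility argument and the $(q,t)$-Nekrasov--Okounkov formula \cite{RW}.

In this article we give a direct proof which uses none of these steps. Beyond the existence and basic properties of the moduli spaces, it relies on Bogomolov's inequality and on general facts of intersection theory. We fix a rank $r>0$ and work in the two settings of \cite{KLT}. In both, $p:\Xhat\to X$ is the blowup of a smooth connected complex projective surface at a point $o$, with exceptional curve $C$. For a sheaf of rank $r$ we put $\Delta:=c_1^2-2r\ch_2$. Let $k,d\in\ZZ$.

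\begin{situation}[Gieseker stable sheaves \cite{Mo,KT}]\label{sit:A}
Fix a polarisation $H$ and a line bundle $L$ on $X$ with $L\cdot H$ coprime to $r$, so that Gieseker and slope stability agree. Put $\delta:=\chi(\cO_X)$ and $D:=0$.
\begin{enumerate}
\item $M(d)$ is the stack of $H$-stable torsion-free sheaves $F$ on $X$ of rank $r$ with $\Delta(F)=d+(r^2-1)\delta$, equipped with an \emph{orientation} $\det F\cong L$.
\item $\Mhat_k(d)$ is the stack of $p^*H$-slope stable torsion-free sheaves $E$ on $\Xhat$ of rank $r$ with $\Delta(E)=d+(r^2-1)\delta$, equipped with an orientation $\det E\cong p^*L(-kC)$.
\end{enumerate}
\end{situation}

\begin{situation}[Framed sheaves on $\PP^2$ \cite{NY1}]\label{sit:B}
Let $X=\PP^2$, $o=[1:0:0]$ and $\delta:=0$. Let $H=D$ be the line at infinity, and write $D$ for its preimage in $\Xhat$ as well. A \emph{framed sheaf} is a torsion-free sheaf, locally free near $D$, with an isomorphism from its restriction to $D$ to $\cO_D^{\oplus r}$.
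\begin{enumerate}
\item $M(d)$ is the moduli space of framed sheaves on $X$ with $\Delta=d$.
\item $\Mhat_k(d)$ is the moduli space of framed sheaves on $\Xhat$ with $c_1=-kC$ and $\Delta=d$.
\end{enumerate}
\end{situation}

Let $M$ be one of these spaces, $\cE$ its universal sheaf and $\pi$ the projection along the surface. Then $M$ has virtual dimension $d$, it is empty for $d\ll0$, and its virtual tangent class is
\[
\Tvir_M=\delta\cdot\cO_M-\langle\cE,\cE\rangle,
\qquad\text{where}\qquad
\langle\cE_1,\cE_2\rangle:=R\pi_*R\shom(\cE_1,\cE_2(-D)).
\]
In Situation \ref{sit:A}, $M$ is a $\mu_r$-gerbe over a projective scheme and has a perfect obstruction theory. In Situation \ref{sit:B}, $M$ is smooth and quasi-projective, $[M]^\vir=[M]$, and $\torus=(\CC^*)^{2+r}$ acts with finitely many fixed points by scaling the coordinates and the framing.

\begin{notation}\label{not:int}
In Situation \ref{sit:A}, $\int_M\alpha$ is the degree of $\alpha\cap[M]^\vir$. In Situation \ref{sit:B}, it is the equivariant integral $\sum_{x\in M^\torus}\alpha|_x/\Eu(\T_xM)$. Let $\Theta$ be the multiplicative class whose value on a line bundle $\mathcal L$ is $(1-y\ch(\mathcal L)^{-1})\td(\mathcal L)$. The \emph{virtual $\chi_y$-genus} \cite{FG} is
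\[
\chiy(M):=\int_M\Theta(\Tvir_M).
\]
\end{notation}

\begin{thm}[Main Theorem, {\cite[Thm.~1.4]{KLT}}]\label{thm:main}
In Situation \ref{sit:A} or \ref{sit:B}, and for any $k\in\ZZ$, the series
\[
\Z:=\sum_d\chiy(M(d))\,q^d
\qquad\text{and}\qquad
\Zhat:=\sum_d\chiy(\Mhat_k(d))\,q^d
\]
satisfy $\Zhat=\sY_k\cdot\Z$, where
\[
\sY_k:=\prod_{n>0}\big(1-(q^2y)^{rn}\big)^{-r}
\sum_{\substack{k_1,\dots,k_r\in\ZZ\\ k_1+\dots+k_r=k}}
(q^2y)^{\sum_{i<j}(k_i-k_j)^2/2}\,y^{\sum_{i<j}(k_i-k_j)/2}.
\]
\end{thm}

The proof studies the spaces $N_\ell$ of pairs $F'\subset F$ of sheaves on $X$ with $F/F'\cong\cO_o^{\oplus\ell}$. For $\ell=0$ these are the moduli spaces on $X$, and for $\ell\gg0$ they are the moduli spaces on $\Xhat$. The genus of $N_\ell$ can be computed by projecting to $F$ or to $F'$. The two answers are related by an elementary identity of rational functions, and as a result a generating series $\sG(z)$ of these genera satisfies
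\[
\sG(z)=(1+z)(1+yz)\cdots(1+y^{r-1}z)\;\sG\big((q^2y)^rz\big),
\qquad \sG(0)=\Z.
\]
Solving this equation and letting $\ell\to\infty$ gives the theorem.

\begin{rem}
The geometry we use is known. Nakajima and Yoshioka identified $N_\ell$ with a moduli space of perverse coherent sheaves, showed that these stabilise to the moduli spaces on $\Xhat$, and computed their virtual Hodge polynomials \cite[Thm.~4.1, Prop.~3.37, \S5]{NY2}; see also \cite[\S3]{KT}. The closest work is that of Jiang, Li and Zhao \cite{JLZ}, which builds on Koseki \cite{Ko}. They compare the same two Grassmannians and pass to the same limit, in order to construct an action of affine $\mathfrak{gl}_r$ on Grothendieck groups and, under a smoothness hypothesis, on Chow groups and Hodge cohomology. Our difference equation is a numerical counterpart of their construction. Pushforwards from derived Grassmannians and a limit $\ell\to\infty$ also occur in \cite{GM}, in connection with the G\"ottsche--Mellit conjecture.

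The identity of rational functions is the trigonometric source identity \cite{KN,MO}. Our use of Siebert's formula and of Jouanolou's device follows the work of Gholampour and Thomas on nested Hilbert schemes \cite{GT}. The contribution of this article is to show that these ideas suffice for Theorem \ref{thm:main}, including the obstructed and equivariant cases. We prove both the identity and the required geometry directly, without perverse coherent sheaves.
\end{rem}

\begin{rem}
Setting $y=1$ or $y=0$ gives the formulas for virtual Euler characteristics and virtual holomorphic Euler characteristics. For $0\le k<r$ one has $\sY_k(q,0)=q^{k(r-k)}$, from the term $(0,\dots,0,1,\dots,1)$. For $k\neq0$ this corrects the value $0$ printed in \cite[Cor.~1.7]{KLT}.
\end{rem}

\subsection*{Outline of the Article}
\begin{itemize}
\item \textit{Section \ref{sec:nested}}: We describe $N_\ell$ in three ways and compare the resulting tangent classes.
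\item \textit{Section \ref{sec:comparison}}: We show that the three descriptions give the same virtual class, and obtain three expressions for the genus of $N_\ell$.
\item \textit{Section \ref{sec:proof}}: We derive and solve the difference equation.
\end{itemize}

\subsection*{Basic Notation}
\begin{itemize}
\item $U:=X\setminus\{o\}=\Xhat\setminus C$, and $\kappa:=\det \T_oX$.
\item $S$ is a scheme of finite type over $\CC$, and $\iota:S\to X\times S$ is the inclusion at $o$. We write $p$ for $p\times\mathrm{id}_S$ and omit evident pullbacks.
\item A \emph{family} is an $S$-flat coherent sheaf on $X\times S$ or $\Xhat\times S$ with torsion-free fibres. We often use that a map of $S$-flat sheaves which is injective on fibres is injective and has flat cokernel.
\item Chow groups have coefficients in $\QQ(y)$, so that $\Theta$ takes invertible values.
\item In Situation \ref{sit:B}, all classes are $\torus$-equivariant, and infinite sums of classes are read degree by degree. The sheaves $\cO(-C)$ and $\cO(-D)$ are linearised as ideal sheaves, and the linearisation of a universal sheaf is determined by its framing. Our constructions are canonical and do not alter sheaves near $D$, so they are equivariant.
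\end{itemize}

\section{Nested moduli spaces}\label{sec:nested}

We will modify sheaves only outside $U$. Such modifications do not affect framings, and the following lemma deals with stability and orientations.

\begin{lem}\label{lem:basic}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item A family has no nonzero local sections supported outside $U\times S$. Hence a map to a family is determined by its restriction to $U\times S$.
\item In Situation \ref{sit:A}, slope stability of a torsion-free sheaf on $X$ or $\Xhat$ depends only on its restriction to $U$. For a family on $X\times S$, an orientation over $U\times S$ extends uniquely.
\item A torsion-free sheaf on $\Xhat$ which is $p^*H$-slope stable (Situation \ref{sit:A}) or framed (Situation \ref{sit:B}) has $\Delta\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), a local equation of $C$, or of a curve through $o$, acts injectively on the fibres and hence on the family. For (ii), saturated subsheaves correspond bijectively to saturated subsheaves on $U$, and their degrees are determined on $U$ because $p^*H\cdot C=0$. Orientations extend by Hartogs' theorem. In Situation \ref{sit:A}, (iii) is Bogomolov's inequality, which holds for slope stability with respect to any class in the positive cone \cite[Thm.~7.3.3]{HL}. In Situation \ref{sit:B}, $\Delta$ is the dimension of a nonempty moduli space.
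\end{proof}

Let $\cF$ be the universal sheaf of $M(d)$. For $m\gg0$, it is a quotient of the vector bundle $\mathcal W:=\big(\pi^*\pi_*\cF(mH)\big)(-mH)$. The kernel $\mathcal V$ is a vector bundle, since torsion-free sheaves on $X$ have homological dimension at most one. We fix such a resolution for each $d$ and restrict it to $o$. This gives a complex of vector bundles on $M(d)$, in degrees $-1$ and $0$:
\[
L\iota^*\cF=[V\to W],\qquad \rk W-\rk V=r.
\]

\begin{definition}[\textit{Nested moduli space}]
For $\ell\ge0$, let $N=N_\ell(d)$ be the stack whose $S$-points are exact sequences
\begin{equation}\label{eq:nested}
0\to\cF'\to\cF\to\iota_*\cQ\to0,
\end{equation}
where $\cF$ is an $S$-point of $M(d)$ and $\cQ$ is a vector bundle of rank $\ell$ on $S$. We equip $N$ with the $K$-theory class
\[
\T_N:=\Tvir_{M(d)}+(W-V)^\vee\otimes\cQ-\cQ^\vee\otimes\cQ,
\]
which has rank $d+\ell(r-\ell)$.
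\end{definition}

By Lemma \ref{lem:basic}, $\cF'$ is an $S$-point of $M(d+2r\ell)$. We write $[V'\to W']$ for the complex chosen on that space.

\begin{definition}[\textit{Presentation}]
A \emph{presentation} of $N$ over a moduli space $M$ consists of a smooth projective morphism $\rho:G\to M$, a vector bundle $\cB$ on $G$, and an isomorphism of $N$ with the zero locus of a section of $\cB$, such that $\T_N=\Tvir_M+\T_\rho-\cB$ on $N$.
\end{definition}

\begin{prop}[Two Grassmannians]\label{prop:two}
The space $N_\ell(d)$ has the following presentations.
\begin{enumerate}[label=(\roman*)]
\item Over $M(d)$: $G=\Gr(W,\ell)$ parametrises rank $\ell$ quotients $W\to\cQ$, and the section of $\cB=V^\vee\otimes\cQ$ is $V\to W\to\cQ$.
\item Over $M(d+2r\ell)$: $G=\Gr(\ell,V')$ parametrises rank $\ell$ subbundles $\cS\subset V'$, and the section of $\cB=\cS^\vee\otimes W'$ is $\cS\to V'\to W'$.
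\end{enumerate}
\end{prop}

\begin{proof}
A surjection $\cF\to\iota_*\cQ$ is the same as a surjection $\coker(V\to W)\to\cQ$, and $\T_\rho=(W-\cQ)^\vee\otimes\cQ$. This proves (i).

For (ii), let $\cF'$ be an $S$-point of $M(d+2r\ell)$, let $\cQ$ be a vector bundle of rank $\ell$ on $S$, and put $\cS:=\cQ\otimes\kappa^{-1}$. Since $R\shom(\cO_o,\cO_X)=\cO_o\otimes\kappa[-2]$, we have
\begin{equation}\label{eq:duality}
R\pi_*R\shom(\iota_*\cQ,\cF')=\cS^\vee\otimes[V'\to W'][-2],
\end{equation}
compatibly with base change. This complex lies in degrees $1$ and $2$. Hence extensions \eqref{eq:nested} of $\iota_*\cQ$ by $\cF'$ have no automorphisms, and they are classified by maps $\cS\to V'$ whose composite with $V'\to W'$ vanishes.

The middle term $\cF$ of such an extension is flat. A fibre $F$ is torsion-free if and only if $\Hom(\cO_o,F)=0$, that is, if and only if the connecting map $\Hom(\cO_o,F/F')\to\Ext^1(\cO_o,F')$ is injective. By \eqref{eq:duality} this says that $\cS\to V'$ is injective at the corresponding point of $S$. When this holds everywhere, $\cF$ is an $S$-point of $M(d)$ by Lemma \ref{lem:basic}. So $N$ is the stated zero locus.

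Finally, bilinearity and \eqref{eq:duality} give
\begin{align*}
\Tvir_{M(d+2r\ell)}-\Tvir_{M(d)}
&=\langle\cF,\iota_*\cQ\rangle+\langle\iota_*\cQ,\cF'\rangle\\
&=(W-V)^\vee\otimes\cQ+\cS^\vee\otimes(W'-V').
\end{align*}
As $\T_\rho=\cS^\vee\otimes(V'-\cS)$ and $\cS^\vee\otimes\cS=\cQ^\vee\otimes\cQ$, this is the required identity.
\end{proof}

\begin{prop}[Stabilisation]\label{prop:stab}
Fix $k$ and $d$. For all sufficiently large $\ell\equiv k\pmod r$, there is an isomorphism
\[
N:=N_\ell\big(d-\ell(r-\ell)\big)\;\cong\;\Mhat_k(d)
\]
which identifies $\T_N$ with the virtual tangent class. In other words, $N$ has a presentation with $G=M=\Mhat_k(d)$ and $\cB=0$.
\end{prop}

\begin{proof}
Write $\ell=k+rm$. Twisting by $\cO(-mC)$ identifies $\Mhat_k(d)$ with $\Mhat:=\Mhat_\ell(d)$ and preserves $\Tvir$, so we compare $N$ with $\Mhat$.

\smallskip
\noindent\emph{Step 1: From nested sheaves to sheaves on $\Xhat$.}
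Consider a sequence \eqref{eq:nested}. The map $p^*\mathcal V\to p^*\mathcal W$ is injective on fibres, being a generically injective map of vector bundles on $\Xhat$. So $Lp^*\cF=p^*\cF$ is flat over $S$. Define a flat sheaf $\cE$ by pulling back the surjection in \eqref{eq:nested}:
\begin{equation}\label{eq:E}
0\to\cE\to p^*\cF\to\cO_C\boxtimes\cQ\to0.
\end{equation}
We have $Rp_*\cO_\Xhat=Rp_*\cO_\Xhat(C)=\cO_X$, $Rp_*\cO_C=\cO_o$ and $Rp_*\cO_C(C)=0$. Therefore
\begin{equation}\label{eq:push}
Rp_*\cE=\cF'\qquad\text{and}\qquad Rp_*\cE(C)=\cF.
\end{equation}
Also $\det\cE=p^*\det\cF(-\ell C)$ canonically, so $\cE$ inherits an orientation or a framing. Since $\ch(\cO_C)=C+\frac12[\mathrm{pt}]$, the fibres satisfy
\begin{equation}\label{eq:Delta}
c_1(E)\cdot C=\ell\qquad\text{and}\qquad\Delta(E)=\Delta(F)+\ell(r-\ell).
\end{equation}
For points of $N$ this gives $\Delta(E)=d+(r^2-1)\delta$, which is independent of $\ell$.

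\smallskip
\noindent\emph{Step 2: The fibres $E$ are torsion-free once $2\ell\ge\Delta(E)$.}
Suppose that the torsion subsheaf $K\subset E$ is nonzero. It is supported on $C$, and $p_*K=0$ because $p_*E=F'$ is torsion-free. Thus $H^0(K)=0$. It follows that $c_1(K)=sC$ with $s\ge1$, and that $\ch_2(K)+s/2=\chi(K)\le0$. Hence
\[
\Delta(E/K)=\Delta(E)-2s\ell-s^2+2r\ch_2(K)<\Delta(E)-2\ell\le0.
\]
But $E/K$ is torsion-free and agrees with $F$ on $U$, contradicting Lemma \ref{lem:basic}. So $K=0$, and \eqref{eq:E} defines a morphism $\alpha:N\to\Mhat$.

\smallskip
\noindent\emph{Step 3: The inverse.}
The line bundle $\cO(-C)$ is $p$-ample and $\Mhat_k(d)$ is of finite type. So for $m\gg0$ the universal family of $\Mhat$ satisfies
\begin{equation}\label{eq:serre}
R^1p_*\cE=R^1p_*\cE(C)=0,\qquad p^*p_*\cE\to\cE\ \text{ is surjective}.
\end{equation}
By cohomology and base change, $\cF':=p_*\cE$ and $\cF:=p_*\cE(C)$ are flat and commute with base change, and \eqref{eq:serre} holds for every $S$-point $\cE$ of $\Mhat$. The fibres $p_*E$ and $p_*E(C)$ are torsion-free. By Lemma \ref{lem:basic}, $\cF$ inherits stability and an orientation, or a framing.

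Pushing forward $0\to\cE\to\cE(C)\to\cE(C)|_{C\times S}\to0$ gives a sequence \eqref{eq:nested}. The map $\cF'\to\cF$ is injective on fibres, so $\cQ$ is locally free, of rank $\chi(E(C)|_C)=(\ell-r)+r=\ell$. Applied to $F'\subset F$, Step 1 yields a sheaf with the same rank, first Chern class and Euler characteristic as $E$. So \eqref{eq:Delta} shows that $\Delta(F)=\Delta(E)-\ell(r-\ell)$, and we have defined a morphism $\beta:\Mhat\to N$.

By \eqref{eq:push} we have $\beta\alpha\cong\mathrm{id}$. In particular, the $S$-points $\cE$ and $\alpha\beta(\cE)$ of $\Mhat$ have the same direct image under $p$. By \eqref{eq:serre} and Lemma \ref{lem:basic}(i), each of them is the quotient of $p^*p_*\cE$ by its subsheaf of sections supported on $C\times S$. Hence $\alpha\beta\cong\mathrm{id}$. All these isomorphisms are the identity over $U\times S$, so they respect inclusions, orientations and framings.

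\smallskip
\noindent\emph{Step 4: Tangent classes.}
The derived dual of $\cO_C$ is $\cO_C(C)[-1]$, which is killed by $Rp_*$. Hence $\langle\cO_C\boxtimes\cQ,p^*\cF\rangle=0$. Moreover $R\Hom(\cO_C,\cO_C)=\CC$. Now \eqref{eq:E} and adjunction give
\[
\langle\cE,\cE\rangle=\langle\cF,\cF\rangle-(W-V)^\vee\otimes\cQ+\cQ^\vee\otimes\cQ,
\]
which says that $\alpha^*\Tvir_{\Mhat}=\T_N$.
\end{proof}

\section{Comparison theorem}\label{sec:comparison}

A presentation of $N$ defines a class $0_\cB^!\,\rho^*[M]^\vir\in A_*(N)$, where $0^!_\cB$ is the refined Gysin map of the zero section. In this section we show that our three presentations define the same class. The resulting formulas involve the following functions.

\begin{notation}\label{not:AB}
Let $\theta(x):=(x-y)/(x-1)$. For variables $v_1,\dots,v_a$ and $w_1,\dots,w_b$, put
\begin{align*}
\sA_\ell&:=\sum_{\substack{I\subset\{1,\dots,b\}\\|I|=\ell}}\ \prod_{i\in I}
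\frac{\prod_{i'\notin I}\theta(w_i/w_{i'})}{\prod_{j=1}^a\theta(w_i/v_j)},\\
\sB_\ell&:=\sum_{\substack{J\subset\{1,\dots,a\}\\|J|=\ell}}\ \prod_{j\in J}
\frac{\prod_{j'\notin J}\theta(v_{j'}/v_j)}{\prod_{i=1}^b\theta(w_i/v_j)}.
\end{align*}
These functions are symmetric in each set of variables, so the simple poles along $w_i=w_{i'}$ and $v_j=v_{j'}$ cancel. Thus they become polynomials after multiplication by $\prod_{i,j}(w_i-yv_j)$. In particular, they are regular where all $v_j$ and $w_i$ equal $1$. They therefore define classes $\sA_\ell$ and $\sB_\ell$ on each $M(d)$, by taking the $v_j$ and $w_i$ to be the exponentials of the Chern roots of $V$ and $W$.
\end{notation}

\begin{thm}[Comparison Theorem]\label{thm:comp}
In Situation \ref{sit:A} or \ref{sit:B}, the presentations in Propositions \ref{prop:two} and \ref{prop:stab} define the same class $[N]^\vir$. The genus $\chiy(N):=\int\Theta(\T_N)\cap[N]^\vir$ satisfies
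\begin{equation}\label{eq:twoways}
\chiy(N_\ell(d))=\int_{M(d)}\Theta(\Tvir)\,\sA_\ell=\int_{M(d+2r\ell)}\Theta(\Tvir)\,\sB_\ell.
\end{equation}
For fixed $k$ and $d$, and all sufficiently large $\ell\equiv k\pmod r$, it also satisfies
\begin{equation}\label{eq:limit}
\chiy\big(N_\ell(d-\ell(r-\ell))\big)=\chiy(\Mhat_k(d)).
\end{equation}
\end{thm}

In Situation \ref{sit:B}, the integral over $N$ is defined by localisation. For a $\torus$-scheme $Y$, the map $A_*^\torus(Y^\torus)\to A_*^\torus(Y)$ becomes an isomorphism once the nonzero homogeneous elements of $A^*_\torus(\mathrm{pt})$ are inverted \cite{EG}. If $Y^\torus$ is proper, one integrates by inverting this map and pushing forward to a point. This commutes with proper equivariant pushforward and agrees with Notation \ref{not:int}. It applies to $N$ and $G$, which are proper over $M$.

We will use three general results.
\begin{enumerate}[label=(\alph*)]
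\item \emph{Siebert's formula} \cite[Thm.~4.6]{Si}. Let $N$ be a closed subscheme of a smooth quasi-projective variety $P$. The class $c_F(N):=c(\T_P|_N)\cap s(N,P)$ depends only on $N$ \cite[Ex.~4.2.6]{Fu}. A perfect obstruction theory on $N$ with virtual tangent class $\T$ has virtual class $\{c(\T)^{-1}\cap c_F(N)\}_{\rk\T}$.
\item \emph{Functoriality} \cite[Cor.~4.9]{Ma}. Let $f:N\to M$ be a morphism. Suppose that perfect obstruction theories for $M$, $N$ and $f$ form a morphism from an exact triangle $f^*\EE_M\to\EE_N\to\EE_f$ to the triangle of cotangent complexes $f^*\LL_M\to\LL_N\to\LL_f$. Then $[N]^\vir=f^![M]^\vir$, where $f^!$ is the virtual pullback defined by $\EE_f$.
\item \emph{Jouanolou's device} \cite[Lem.~1.5]{Jo}. Over any quasi-projective scheme there is a torsor under a vector bundle whose total space is affine. Pullback along any torsor under a vector bundle is an isomorphism on Chow groups \cite[Cor.~2.5.7]{Kr}.
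\end{enumerate}

\begin{lem}\label{lem:siebert}
Let $M$ be a quasi-projective scheme with a perfect obstruction theory $\EE_M\to\LL_M$, and let $\rho:G\to M$ be smooth with $G$ quasi-projective. Let $N\subset G$ be the zero scheme of a section of a vector bundle $\cB$, and put $\T:=(\Tvir_M+\T_\rho-\cB)|_N$. Then
\[
0^!_\cB\,\rho^*[M]^\vir=\big\{c(\T)^{-1}\cap c_F(N)\big\}_{\rk\T}.
\]
\end{lem}

\begin{proof}
Embed $G$ as a closed subscheme of a smooth quasi-projective variety $P$, and choose $g:P'\to P$ as in (c). Pulling back $G$, $N$ and $\cB$ along $g$ replaces $\T$ by $g^*\T+\T_g$ and $c_F(N)$ by $c(\T_g)\cap g^*c_F(N)$. So both sides of the formula are replaced by their pullbacks, and we may assume that $N$ is affine.

The morphism $f:N\to M$ has the standard relative obstruction theory $\EE_f=[\cB^\vee\to\Omega_\rho]|_N\to\LL_f$, for which $f^!=0^!_\cB\,\rho^*$. The complex $\EE_f[-1]$ consists of projective modules in degrees $0$ and $1$, while the cone of $f^*\EE_M\to f^*\LL_M$ has cohomology in degrees $\le-2$. Hence the composite $\EE_f[-1]\to\LL_f[-1]\to f^*\LL_M$ lifts to $f^*\EE_M$. Let $\EE_N$ be the cone of a lift, and complete the diagram to a morphism of triangles as in (b). By the five lemma, $\EE_N\to\LL_N$ is a perfect obstruction theory. Its virtual tangent class is $\T$. Its virtual class equals the left hand side by (b), and the right hand side by (a).
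\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
\emph{Equality of the classes.}
In Situation \ref{sit:A}, the group $\mu_r$ acts by scalars on the universal sheaves and on their chosen resolutions. It therefore acts trivially on the fibres of $\rho$, on $\cB$ and on the obstruction theory. So each presentation is pulled back, along the \'etale map from $M$ to its coarse space, from data as in Lemma \ref{lem:siebert}. If $\gamma:N\to\underline N$ is the coarse space, each presentation thus defines the class $\{c(\T_N)^{-1}\cap\gamma^*c_F(\underline N)\}_{\rk\T_N}$.

In Situation \ref{sit:B}, the equivariant Chow groups of a scheme $Y$ are by definition Chow groups of $Y_n:=(Y\times(\CC^{n+1}\setminus0)^{2+r})/\torus$ for large $n$. Apply Lemma \ref{lem:siebert} to the quasi-projective schemes $N_n\subset G_n\to M_n$, with the trivial obstruction theory on the smooth variety $M_n$. For each presentation, $\T$ is the sum of the class induced by $\T_N$ and the tangent bundle of $(\PP^n)^{2+r}$. So again the classes agree.

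\smallskip
\noindent\emph{The formulas.}
Equation \eqref{eq:limit} now follows from Proposition \ref{prop:stab}. For each presentation, $[N]^\vir$ pushes forward to $\Eu(\cB)\cap\rho^*[M]^\vir$ on $G$. Hence
\[
\chiy(N)=\int_M\Theta(\Tvir)\cdot\rho_*\Big(\Theta(\T_\rho)\,\frac{\Eu(\cB)}{\Theta(\cB)}\Big).
\]
Recall the pushforward formula for Grassmann bundles \cite[Ch.~4]{FP}. If $\phi$ is a characteristic class of the tautological bundles, then $\rho_*\phi$ is the sum of $\phi/\Eu(\T_\rho)$ over all ways of choosing the Chern roots of $\cQ$ among those of $W$ (respectively, those of $\cS$ among those of $V'$). A line bundle with first Chern class $x$ has $\Theta/\Eu=\theta(e^x)$. So the pushforward above is $\sA_\ell$ for Proposition \ref{prop:two}(i), and $\sB_\ell$ for Proposition \ref{prop:two}(ii). This proves \eqref{eq:twoways}.
\end{proof}

\section{Proof of the blowup formula}\label{sec:proof}

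It remains to relate the two integrands in \eqref{eq:twoways}. We collect the functions of Notation \ref{not:AB} into the polynomials
\[
\sA^{a,b}(z):=\sum_{\ell\ge0}\sA_\ell\,y^{\binom\ell2}z^\ell
\qquad\text{and}\qquad
\sB^{a,b}(z):=\sum_{\ell\ge0}\sB_\ell\,y^{\binom\ell2}z^\ell.
\]
Up to a change of variables, the next lemma is the trigonometric source identity; see \cite[\S3.4]{MO}. We include a proof by the standard interpolation method.

\begin{lem}\label{lem:source}
For $b\ge a\ge0$ we have
\[
\sA^{a,b}(z)=\prod_{i=0}^{b-a-1}(1+y^iz)\cdot\sB^{a,b}(y^{b-a}z).
\]
\end{lem}

\begin{proof}
We use induction on $a$, together with the values $\theta(0)=y$, $\theta(\infty)=1$ and $1/\theta(1)=0$.

Let $a=0$. Then $\sB^{0,b}=1$, and each $\sA_\ell$ is a polynomial which is homogeneous of degree zero in the $w_i$, hence independent of them. Let $w_b\to\infty$. The factors involving $w_b$ contribute $1$ if $b\in I$, and $y^\ell$ if $b\notin I$. Since $\binom{\ell+1}2=\binom\ell2+\ell$, we obtain $\sA^{0,b}(z)=(1+z)\sA^{0,b-1}(yz)$. As $\sA^{0,0}=1$, the claim follows.

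Let $a>0$, and regard the difference of the two sides as a function of $v_a$. It is bounded at infinity, so its product with $\prod_i(w_i-yv_a)$ is a polynomial in $v_a$ of degree at most $b$. It suffices to show that the difference vanishes at the $b+1$ points $w_1,\dots,w_b,0$.
\begin{itemize}
\item At $v_a=w_b$, the terms with $b\in I$ or $a\in J$ vanish. In the other terms, the factors involving $v_a$ cancel those involving $w_b$. What remains is the identity for $(a-1,b-1)$. The points $v_a=w_i$ follow by symmetry.
\item At $v_a=0$, we have $\sA^{a,b}=\sA^{a-1,b}$. In $\sB_\ell$, the factors involving $v_a$ contribute $1$ if $a\in J$, and $y^\ell$ if $a\notin J$. So $\sB^{a,b}(z)=(1+z)\sB^{a-1,b}(yz)$, and what remains is the identity for $(a-1,b)$.\qedhere
\end{itemize}
\end{proof}

We can now compute the genera of all the nested moduli spaces. Put $t:=(q^2y)^r$ and $(t)_n:=(1-t)(1-t^2)\cdots(1-t^n)$.

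\begin{prop}\label{prop:finite}
For each $\ell\ge0$, the series $\Z_\ell:=\sum_d\chiy(N_\ell(d))\,q^{d+\ell(r-\ell)}$ is given by
\begin{equation}\label{eq:finite}
\Z_\ell=\Z\cdot\sum_{\substack{n_1,\dots,n_r\ge0\\n_1+\dots+n_r=\ell}}
\frac{(q^2y)^{\sum_{i<j}(n_i-n_j)^2/2}\;y^{\sum_{i<j}(n_i-n_j)/2}}{(t)_{n_1}\cdots(t)_{n_r}}.
\end{equation}
\end{prop}

\begin{proof}
Consider
\[
\sG(z):=\sum_{\ell\ge0}\sum_d\chiy(N_\ell(d))\,q^d\,y^{\binom\ell2}z^\ell.
\]
This is a power series in $z$ whose coefficients are Laurent series in $q$, and $\sG(0)=\Z$. Dropping the superscripts $a=\rk V$ and $b=\rk W$, we can write \eqref{eq:twoways} as
\[
\sG(z)=\sum_dq^d\int_{M(d)}\Theta(\Tvir)\,\sA(z),
\qquad
\sG(q^{2r}z)=\sum_dq^d\int_{M(d)}\Theta(\Tvir)\,\sB(z).
\]
Since $b-a=r$ on every $M(d)$, Lemma \ref{lem:source} gives
\begin{equation}\label{eq:difference}
\sG(z)=\prod_{i=1}^{r}(1+y^{r-i}z)\cdot\sG(tz).
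\end{equation}
A solution of \eqref{eq:difference} is determined by its constant term, because $1-t^\ell$ is invertible for $\ell>0$. Comparing coefficients shows that Euler's series $\mathsf e(z):=\sum_{n\ge0}t^{\binom n2}z^n/(t)_n$ satisfies $\mathsf e(z)=(1+z)\,\mathsf e(tz)$. Therefore
\[
\sG(z)=\Z\cdot\prod_{i=1}^r\mathsf e(y^{r-i}z).
\]
Take the coefficient of $z^\ell$ and multiply by $q^{\ell(r-\ell)}y^{-\binom\ell2}$. In the numerator of the term indexed by $(n_1,\dots,n_r)$, the exponents of $q$ and $y$ are respectively
\begin{align*}
\ell(r-\ell)+2r\sum_i\tbinom{n_i}2&=r\sum_in_i^2-\ell^2,\\
-\tbinom\ell2+r\sum_i\tbinom{n_i}2+\sum_i(r-i)n_i
&=\tfrac12\Big(r\sum_in_i^2-\ell^2\Big)+\tfrac12\sum_i(r+1-2i)n_i.
\end{align*}
Since $r\sum_in_i^2-\ell^2=\sum_{i<j}(n_i-n_j)^2$ and $\sum_i(r+1-2i)n_i=\sum_{i<j}(n_i-n_j)$, we obtain \eqref{eq:finite}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (the Main Theorem)]
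Put $\ell=k+rm$ and let $m\to\infty$. By \eqref{eq:limit}, each coefficient of $\Z_\ell$ is eventually equal to the corresponding coefficient of $\Zhat$.

In \eqref{eq:finite}, substitute $n_i=k_i+m$. The sum now runs over all $k_i\ge-m$ with $k_1+\dots+k_r=k$, and its numerators do not depend on $m$. Only finitely many tuples with sum $k$ have $\sum_{i<j}(k_i-k_j)^2$ below a given bound, and for each of them $(t)_{k_i+m}$ converges $q$-adically to $\prod_{n>0}(1-t^n)$. So the sum converges to $\sY_k$. As $\Z$ is a Laurent series in $q$, we conclude that $\Zhat=\sY_k\cdot\Z$.
\end{proof}

\begin{thebibliography}{AKL}

\bibitem[AKL]{AKL} N.~Arbesfeld, M.~Kool and T.~Laarakker, \emph{Vafa--Witten invariants from wall-crossing for framed sheaves}, arXiv:2602.07898.

\bibitem[EG]{EG} D.~Edidin and W.~Graham, \emph{Localization in equivariant intersection theory and the Bott residue formula}, Amer. J. Math. \textbf{120} (1998).

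\bibitem[FG]{FG} B.~Fantechi and L.~G\"ottsche, \emph{Riemann--Roch theorems and elliptic genus for virtually smooth schemes}, Geom. Topol. \textbf{14} (2010).

\bibitem[Fu]{Fu} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[FP]{FP} W.~Fulton and P.~Pragacz, \emph{Schubert varieties and degeneracy loci}, Lecture Notes in Math. 1689, Springer, 1998.

\bibitem[GT]{GT} A.~Gholampour and R.~P.~Thomas, \emph{Degeneracy loci, virtual cycles and nested Hilbert schemes}, I, Tunis. J. Math. \textbf{2} (2020); II, Compos. Math. \textbf{156} (2020).

\bibitem[Go]{Go} L.~G\"ottsche, \emph{Theta functions and Hodge numbers of moduli spaces of sheaves on rational surfaces}, Comm. Math. Phys. \textbf{206} (1999).

\bibitem[GM]{GM} \emph{The G\"ottsche--Mellit conjecture via wall-crossing}, preprint, arXiv:2612.46717.

\bibitem[HL]{HL} D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

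\bibitem[JLZ]{JLZ} Q.~Jiang, W.-P.~Li and Y.~Zhao, \emph{Instantons on the blown-up surface and the affine vertex algebra}, arXiv:2511.18959.

\bibitem[Jo]{Jo} J.-P.~Jouanolou, \emph{Une suite exacte de Mayer--Vietoris en $K$-th\'eorie alg\'ebrique}, in: Algebraic $K$-theory I, Lecture Notes in Math. 341, Springer, 1973.

\bibitem[KN]{KN} Y.~Kajihara and M.~Noumi, \emph{Multiple elliptic hypergeometric series. An approach from the Cauchy determinant}, Indag. Math. \textbf{14} (2003).

\bibitem[Ko]{Ko} N.~Koseki, \emph{Categorical blow-up formula for Hilbert schemes of points}, arXiv:2110.08315.

\bibitem[Kr]{Kr} A.~Kresch, \emph{Cycle groups for Artin stacks}, Invent. Math. \textbf{138} (1999).

\bibitem[KLT]{KLT} N.~Kuhn, O.~Leigh and Y.~Tanaka, \emph{The blowup formula for the instanton part of Vafa--Witten invariants on projective surfaces}, arXiv:2205.12953, version dated May 2022.

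\bibitem[KT]{KT} N.~Kuhn and Y.~Tanaka, \emph{A blowup formula for virtual enumerative invariants on projective surfaces}, arXiv:2107.08155.

\bibitem[LQ]{LQ} W.-P.~Li and Z.~Qin, \emph{On blowup formulae for the $S$-duality conjecture of Vafa and Witten}, Invent. Math. \textbf{136} (1999).

\bibitem[Ma]{Ma} C.~Manolache, \emph{Virtual pull-backs}, J. Algebraic Geom. \textbf{21} (2012).

\bibitem[Mo]{Mo} T.~Mochizuki, \emph{Donaldson type invariants for algebraic surfaces}, Lecture Notes in Math. 1972, Springer, 2009.

\bibitem[MO]{MO} K.~Motegi and R.~Ohkawa, \emph{Algebraic formulas and geometric derivation of source identities}, arXiv:2404.08141.

\bibitem[NY1]{NY1} H.~Nakajima and K.~Yoshioka, \emph{Instanton counting on blowup. I. 4-dimensional pure gauge theory}, Invent. Math. \textbf{162} (2005).

\bibitem[NY2]{NY2} H.~Nakajima and K.~Yoshioka, \emph{Perverse coherent sheaves on blow-up. II. Wall-crossing and Betti numbers formula}, J. Algebraic Geom. \textbf{20} (2011).

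\bibitem[NY3]{NY3} H.~Nakajima and K.~Yoshioka, \emph{Perverse coherent sheaves on blow-up. III. Blow-up formula from wall-crossing}, Kyoto J. Math. \textbf{51} (2011).

\bibitem[RW]{RW} E.~M.~Rains and S.~O.~Warnaar, \emph{A Nekrasov--Okounkov formula for Macdonald polynomials}, J. Algebraic Combin. \textbf{48} (2018).

\bibitem[Si]{Si} B.~Siebert, \emph{Virtual fundamental classes, global normal cones and Fulton's canonical classes}, in: Frobenius manifolds, Aspects Math. E36, Vieweg, 2004; arXiv:math/0509076.

\bibitem[TT]{TT} Y.~Tanaka and R.~P.~Thomas, \emph{Vafa--Witten invariants for projective surfaces I: stable case}, J. Algebraic Geom. \textbf{29} (2020).

\bibitem[VW]{VW} C.~Vafa and E.~Witten, \emph{A strong coupling test of $S$-duality}, Nuclear Phys. B \textbf{431} (1994).

\bibitem[Yo]{Yo} K.~Yoshioka, \emph{The Betti numbers of the moduli space of stable sheaves of rank 2 on $\PP^2$}, J. Reine Angew. Math. \textbf{453} (1994).

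\end{thebibliography}

\end{document}
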